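\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title[Global approximation of convex functions: a short proof]{A short proof of the global approximation theorem for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Azagra states that a convex function on an open convex set
$U\subseteq\R^n$ is always a uniform limit, on the whole of $U$, of real
analytic convex functions. We give a one-page proof, in which the approximating
function $g$ is the solution of the single equation
$\sum_{j\geq 1}e^{j(a_j(x)-g(x))}=1$, the $a_j$ being slightly raised supporting
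affine functions. The proof needs no mollification, gluing, strong convexity or
induction on the dimension, and it does not use Whitney's approximation theorem.
The same idea yields short proofs of Azagra's gluing theorem in Banach spaces and
Riemannian manifolds, and of his description of the uniform limits of strongly
convex functions on $\R^n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Smoothing a convex function $f:U\subseteq\R^n\to\R$ is easy as long as the error
only has to be small on a compact set: one convolves $f$ with a nonnegative
kernel. If $f$ is Lipschitz, one can extend it to $\R^n$ and use a Gaussian
kernel, and then the approximation is real analytic and uniform on $U$. In
general, however, the error of a convolution may be unbounded, and convexity is
lost when local approximations are patched with a partition of unity. Greene and
Wu \cite{GW1, GW2} obtained global $C^\infty$ approximations, also on Riemannian
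manifolds, for strongly convex $f$. The general problem in $\R^n$ was solved by
Azagra in \cite{A1}; see also the expanded version \cite{A2}.

\begin{theorem}[Azagra]\label{analytic}
Let $f$ be a real-valued convex function on an open convex set $U\subseteq\R^n$,
and let $\varepsilon>0$. Then $f-\varepsilon\leq g\leq f$ on $U$ for some real
analytic convex function $g:U\to\R$.
\end{theorem}

The proof in \cite{A1, A2} has several stages. An inductive gluing procedure,
based on smooth maxima, turns approximations on bounded sets into global ones.
Next one shows that either $f$ depends on fewer variables, up to a linear term,
or it is supported at each point by a ``corner function''. The first case is
handled by induction on $n$. In the second, the corners are approximated by
strongly convex functions, and these are glued together. Analyticity comes last,
from Whitney's theorem on $C^2$-fine approximation \cite{Whitney}, and it is this
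step that makes strong convexity necessary. The later account by Azagra and
Stolyarov \cite[Section 3]{AS} follows the same route, and we know of no other
proof.

The purpose of this note is to replace all of these stages with one equation.
After a normalization, we take suitable affine functions $a_1,a_2,\dots$ and
define $g(x)$ by
\begin{equation}\label{equation}
\sum_{j=1}^{\infty}e^{\,j\,(a_j(x)-g(x))}=1 .
\end{equation}
The epigraph of $g$ is a sublevel set of a convex function, so $g$ is convex.
The factor $j$ makes the series dominated by a geometric one. This gives both
analyticity and an error bound that does not depend on $x$, on the slopes of the
$a_j$, or on how many of the $a_j(x)$ are close to $f(x)$. The complete proof is
in Section \ref{section analytic}.

The ingredients have a history. Smoothing a polytope by means of a finite sum of
exponentials goes back to Minkowski \cite{Minkowski}; see \cite[\S 27]{BF}. The
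closest precedent of our argument is the work of Deville, Fonf and H\'ajek
\cite{DFH1, DFH2}, who approximate bounded convex bodies in certain Banach spaces
by analytic ones, using series of increasing powers of slightly dilated
functionals together with the implicit function theorem. Locally finite sums of
the same kind appear in \cite[proof of Theorem 2.10]{HT}, and shifts by a
sequence of small constants are also used in the gluing procedure of \cite{A1}.
As explained in the introduction and the appendix of \cite{A1}, approximation
theorems for convex bodies do not directly give uniform approximation of
functions on all of their domain. Our contribution is to carry out the construction
on the epigraph, with vertical translations in place of dilations and
exponentials in place of powers. The error is then measured vertically from the
start, and the growth of $f$ plays no role.

A variant of \eqref{equation} proves the gluing theorem \cite[Theorem 2]{A1} in
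one step. On a Riemannian manifold convexity is understood along geodesics; in a
Banach space, geodesics are straight lines. Following \cite{A1}, a $C^2$ function
is \emph{strongly convex} if it has positive second derivative along all
nonconstant geodesics. For a function $h$ that need not be $C^2$, the term means
that whenever $\varphi$ is $C^\infty$ and strongly convex near a point $p$, there
is $c>0$ such that $h-c\varphi$ is convex near $p$. The next result holds with
either meaning (the first one for $k\geq 2$).

\begin{theorem}[Azagra's gluing theorem]\label{gluing}
Let $U=\bigcup_{j=1}^\infty B_j$ be an open convex subset of a Banach space or of
a Riemannian manifold of any dimension, let $f:U\to\R$ be continuous and convex,
and let $1\leq k\leq\infty$. Suppose that for all $j$ and all $\delta>0$ there is
a convex (resp.\ strongly convex) $h\in C^k(U)$ with $h\leq f$ on $U$ and
$h\geq f-\delta$ on $B_j$. Then for each $\varepsilon>0$ there is a convex
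(resp.\ strongly convex) $g\in C^k(U)$ with $f-\varepsilon\leq g\leq f$ on $U$.
\end{theorem}

In \cite{A1} the $B_j$ are required to be open, bounded, convex and nested; here
they are arbitrary. Finally, by differentiating \eqref{equation} we recover
\cite[Proposition 1]{A1}, in the following form.

\begin{proposition}\label{strong}
A convex function $f:\R^n\to\R$ satisfies exactly one of the following.
\begin{enumerate}
\item $f$ is a uniform limit of real analytic strongly convex functions.
\item There are $v\in\R^n\setminus\{0\}$ and $\alpha\in\R$ such that
$f(x+sv)=f(x)+\alpha s$ for all $x\in\R^n$ and $s\in\R$.
\end{enumerate}
In case $(2)$, no strictly convex function lies at a bounded distance from $f$.
\end{proposition}

Condition $(2)$ says that $f=c\circ P+\ell$, where $P$ is a linear projection
with nontrivial kernel, $c$ is convex and $\ell$ is linear: take $v\in\ker P$ and
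$\alpha=\ell(v)$.

\section{Real analytic convex approximations}\label{section analytic}

We use three textbook facts.
\begin{enumerate}
\item[(a)] A convex function $f$ on an open convex set $U\subseteq\R^n$ is
continuous, and for each $y\in U$ there is an affine function $\ell_y$ with
$\ell_y\leq f$ on $U$ and $\ell_y(y)=f(y)$
\cite[Theorems 10.1 and 23.4]{Rockafellar}.
\item[(b)] A uniformly convergent series of holomorphic functions on an open
subset of $\C^{m}$ has a holomorphic sum, and can be differentiated term by term
\cite[Chapter IX]{Dieudonne}.
\item[(c)] If $F$ is real analytic (resp.\ $C^k$) near $(x_0,t_0)$, $t_0\in\R$,
and $\partial_tF(x_0,t_0)\neq 0$, then there is a real analytic (resp.\ $C^k$)
function $u$, defined near $x_0$, with $u(x_0)=t_0$ and $F(x,u(x))=F(x_0,t_0)$
\cite[Chapter X]{Dieudonne}.
\end{enumerate}

\begin{lemma}\label{affine}
Let $U\subseteq\R^n$ be nonempty, open and convex, and let $f:U\to\R$ be convex.
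There are affine functions $a_j$ and numbers $\delta_j\in(0,1]$, with
$\delta_j\to 0$, such that
\begin{enumerate}
\item $a_j\leq f+\delta_j$ on $U$ for every $j\geq 1$;
\item for each $x\in U$ we have $a_j(x)>f(x)$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U$ as an increasing union of nonempty compact sets $K_m$. The open sets
$\{x\in U:\ell_y(x)+1/m>f(x)\}$, $y\in K_m$, cover $K_m$, so finitely many of
them do. List the corresponding functions $\ell_y+1/m$, first for $m=1$, then for
$m=2$, and so on, and put $\delta_j=1/m$ if $a_j$ was listed at stage $m$.
\end{proof}

\medskip

\begin{center}
{\bf Proof of Theorem \ref{analytic}.}
\end{center}

It suffices to find a real analytic convex $g$ with $f<g<f+2$. Indeed, if $g$ is
such a function for $2f/\varepsilon$, then $\varepsilon g/2-\varepsilon$ lies
between $f-\varepsilon$ and $f$. Take $a_j$, $\delta_j$ as in Lemma \ref{affine},
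and on the open convex set $\Omega=\{(x,t)\in U\times\R: t>f(x)\}$ define
$$
F(x,t)=\sum_{j=1}^{\infty}e^{\,j\,(a_j(x)-t)} .
$$

\begin{claim}
$F$ is finite, real analytic and convex on $\Omega$, and $\partial_tF<0$.
\end{claim}

\noindent Extend the $a_j$ to complex affine functions on $\C^n$, and fix
$\eta>0$. On the open set of all $(z,w)\in\C^n\times\C$ whose real part $(x,t)$
satisfies $x\in U$ and $t>f(x)+2\eta$, we have
$$
\big|e^{\,j\,(a_j(z)-w)}\big|=e^{\,j\,(a_j(x)-t)}\leq e^{\,j\,(\delta_j-2\eta)}
\leq e^{-j\eta}
$$
as soon as $\delta_j\leq\eta$. So the series converges uniformly on that set.
Since $\eta$ is arbitrary, (b) shows that $F$ is real analytic on $\Omega$ and
can be differentiated term by term. Each term is convex and has negative
$t$-derivative, and the claim follows.

\smallskip

Now fix $x\in U$ and choose $i$ with $a_i(x)>f(x)$. At $t=a_i(x)$ the $i$-th term
of the series equals $1$, while $a_j\leq f+1$ for all $j$. Hence
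$$
F(x,a_i(x))>1 \qquad\text{and}\qquad
F(x,f(x)+2)\leq\sum_{j=1}^\infty e^{-j}<1 .
$$
As $F(x,\cdot)$ is continuous and strictly decreasing, there is exactly one
number $g(x)>f(x)$ with $F(x,g(x))=1$, and $g(x)<f(x)+2$. By this uniqueness, $g$
agrees near each point with the local solution given by (c), so $g$ is real
analytic. Its epigraph is the convex set $\{(x,t)\in\Omega:F(x,t)\leq 1\}$, so
$g$ is convex. \qed

\section{Gluing in one step}

For $C^k$ approximation we may replace the exponential with a function that
vanishes on a half-line. The sum then becomes locally finite.

\medskip

\begin{center}
{\bf Proof of Theorem \ref{gluing}.}
\end{center}

Put $\delta_j=\varepsilon/(2j)$. Applying the hypothesis with
$\delta=\delta_j/2$ and adding $\delta_j$, we get convex (resp.\ strongly convex)
functions $h_j\in C^k(U)$ with
$$
h_j\leq f+\delta_j \ \text{ on } U, \qquad h_j>f \ \text{ on } B_j .
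$$
Fix a convex $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,-1]$,
$\theta'>0$ on $(-1,\infty)$ and $\theta(0)=2$. On the open set
$\Omega=\{(x,t)\in U\times\R:t>f(x)\}$ define
$$
F(x,t)=\sum_{j=1}^\infty\theta\left(\frac{h_j(x)-t}{\delta_j}\right).
$$
The $j$-th term vanishes where $t\geq f(x)+2\delta_j$. Thus the sum is locally
finite, $F$ is $C^k$, and $F(x,f(x)+\varepsilon)=0$. Moreover
$F(x,h_j(x))\geq 2$ for $x\in B_j$, and $\partial_tF<0$ wherever $F>0$. So there
is exactly one $g(x)>f(x)$ with $F(x,g(x))=1$, and $g(x)<f(x)+\varepsilon$. By
(c), which in the $C^k$ case allows $x$ to range over a Banach space or a chart,
$g$ is $C^k$.

Let $\gamma:[0,1]\to U$ be a geodesic, and put
$\tau(s)=(1-s)g(\gamma(0))+sg(\gamma(1))$. The curve $(\gamma,\tau)$ stays in
$\Omega$ because $f$ is convex. The function $F(\gamma(s),\tau(s))$ is convex in
$s$, since $\theta$ is convex and nondecreasing, and it equals $1$ at $s=0,1$.
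Hence it is at most $1$, which means that $g\circ\gamma\leq\tau$. So $g$ is
convex, and $g-\varepsilon$ is the required approximation.

Suppose now that the $h_j$ are strongly convex. Given $p\in U$, choose $N$ such
that $g>f+2\delta_N$ near $p$. Then $g=M(h_1,\dots,h_N)$ near $p$, where $M(u)$,
for $u\in\R^N$, is the solution $t$ of
$\sum_{j=1}^N\theta((u_j-t)/\delta_j)=1$. As above, $M$ is $C^\infty$ and convex.
It is also nondecreasing in each variable, and $M(u_1+r,\dots,u_N+r)=M(u)+r$. So
the partial derivatives $\partial_jM$ are nonnegative and add up to $1$. If the
$h_j$ are $C^2$ with positive second derivatives along nonconstant geodesics
$\gamma$, it follows that near $p$
$$
(g\circ\gamma)''\geq\sum_{j=1}^N\partial_jM\cdot(h_j\circ\gamma)''>0 .
$$
For the other meaning of strong convexity, given $\varphi$, choose $c>0$ such
that $h_j-c\varphi$ is convex near $p$ for all $j\leq N$. Then
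$g-c\varphi=M(h_1-c\varphi,\dots,h_N-c\varphi)$ is convex near $p$. \qed

\section{Strongly convex approximations}

Let $g$ be the function constructed in Section \ref{section analytic}, and write
$E_j(x)=e^{j(a_j(x)-g(x))}>0$. Differentiating \eqref{equation} once and twice,
which is allowed by (b), we get
\begin{equation}\label{derivatives}
\nabla g=\frac{\sum_j jE_j\nabla a_j}{\sum_j jE_j},\qquad
D^2g(v,v)=\frac{\sum_j j^2E_j\,\langle\nabla a_j-\nabla g,v\rangle^2}{\sum_j jE_j}.
\end{equation}

\medskip

\begin{center}
{\bf Proof of Proposition \ref{strong}.}
\end{center}

Suppose that $D^2g(x_0)(v,v)=0$ for some $x_0$ and some $v\neq 0$. By
\eqref{derivatives}, all the numbers $\langle\nabla a_j,v\rangle$ are equal to
$\alpha:=\langle\nabla g(x_0),v\rangle$. Lemma \ref{affine} gives
$f=\limsup_j a_j$ pointwise, so $(2)$ holds. Therefore, if $(2)$ fails for $f$,
and hence for every $2f/\varepsilon$, the approximations constructed in Section
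\ref{section analytic} are strongly convex, and $(1)$ holds.

Conversely, assume $(2)$, and let $h$ be a convex function with $h-f$ bounded.
Then $s\mapsto h(sv)-\alpha s$ is convex and bounded on $\R$, hence constant. So
$h$ is not strictly convex, and $(1)$ fails. \qed

\begin{remark}
{\em Each $\nabla a_j$ is a subgradient of $f$, and by \eqref{derivatives}
$\nabla g$ is an average of these vectors. So if $f$ is $L$-Lipschitz, then so is
the approximation we obtain in Theorem \ref{analytic}.}
\end{remark}

\section{A counterexample}

If the factor $j$ in \eqref{equation} were replaced with a constant $\lambda$,
the equation could be solved explicitly, and $g$ would be the familiar logarithm
of a sum of exponentials. We end by showing that no choice of the $a_j$ makes
this work in general, even for Lipschitz functions.

\begin{example}
Let $\lambda>0$, let $a_1,a_2,\dots$ be affine functions on $\R^2$, and put
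$G=\lambda^{-1}\log\sum_je^{\lambda a_j}$. Then $G(x)-|x|$ is not bounded on
$\R^2$.
\end{example}

\begin{proof}
Assume that it is bounded, and write
$e^{\lambda a_j(x)}=c_je^{\lambda\langle p_j,x\rangle}$. Then $\sum_jc_j<\infty$
because $G(0)$ is finite, and $|p_j|\leq 1$ because $a_j\leq G$. Choose a unit
vector $u$ different from all the $p_j$, so that $\langle p_j,u\rangle<1$ for
every $j$. By dominated convergence,
$$
e^{\lambda(G(ru)-r)}=\sum_jc_je^{-\lambda r(1-\langle p_j,u\rangle)}
\longrightarrow 0\qquad\text{as } r\to\infty .
$$
Hence $G(ru)-|ru|\to-\infty$, a contradiction.
\end{proof}

\end{document}
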